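\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}

\title{Short Proofs for Low Degree Spanning Trees of Small Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points in the plane, one can connect them by a tree of degree three
that weighs at most $3/2$ times as much as a minimum spanning tree, and by a
tree of degree four that weighs at most $5/4$ times as much. In any dimension,
degree three can be had within a factor of $5/3$. These bounds are due to
Khuller, Raghavachari and Young. This paper gives short, self-contained proofs
of all three, with linear-time constructions. Both planar bounds are derived
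from one inequality for the perimeter of a convex polygon. The bound in higher
dimensions is obtained by greedily merging paths.
\end{abstract}

\section{Introduction}

How much weight must be added to a Euclidean minimum spanning tree (MST) to
bring its maximum degree down to three or four? The triangle inequality alone
gives a factor of two. Answering a question of Papadimitriou and
Vazirani~\cite{PV}, Khuller, Raghavachari and Young~\cite{KRY} obtained the
factors $3/2$ and $5/4$ for degrees three and four in the plane, and $5/3$ for
degree three in $\R^d$. They root the MST and replace the edges from each
vertex to its children by a path. All of the difficulty lies in showing that a
light path exists.

\subsection{Our Contributions}

We keep this reduction and give new proofs that the paths exist. The factors
and the linear running time are those of~\cite{KRY}.

In the plane, the children of a vertex form a convex polygon. We bound its
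perimeter once, for any number of children. Opening the polygon at one of three
sides then gives $3/2$, and borrowing one or two of its sides gives $5/4$.

In $\R^d$, we scan the children from farthest to nearest, keeping those seen so
far in three paths. Each new child starts a fourth path, and of any four paths,
two can be joined cheaply. This gives $5/3$.

\subsection{Significance of Our Results}

The planar analysis in~\cite{KRY} uses a triangle lemma for vertices with three
children and two separate quadrilateral inequalities for vertices with four.
Each quadrilateral inequality is proved by deforming a supposed counterexample
to a canonical form, splitting into cases, and maximizing the resulting
functions by calculus. Lemma~\ref{polygon} below does the work of all three
inequalities. Its proof takes a few lines because it uses the exterior angles of
the polygon, rather than the angles at the parent, and these give a bound that
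is \emph{linear} in the distances to the parent.

In higher dimensions, \cite{KRY} extends a path by three points at a time,
averages over six orders, and appeals to a theorem of Lillington on tetrahedra
inscribed in a sphere. The geometric fact used here is only that, of any four
unit vectors, some two have inner product at least $-1/3$.

\subsection{Related Work}

Better constants are known, with longer proofs. In the plane, Chan~\cite{Chan}
obtained $1.402$ for degree three and $1.143$ for degree four, and Jothi and
Raghavachari~\cite{JR} lowered the latter to $(2+\sqrt2)/3$. In arbitrary
dimension, Chan obtained $1.633$, Zbarsky~\cite{Zb} obtained $1.559$, and Han,
Ismailescu and Kim~\cite{HIK} obtained $1.514$. The last two proofs add points
in blocks of varying size and rest on tables of numerical certificates. Fekete,
Khuller, Klemmstein, Raghavachari and Young~\cite{FKKRY} gave a short argument
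that works in every metric space, but in the plane it yields only $5/3$ and
$4/3$.

Several of our ingredients are borrowed. From~\cite{KRY} we take the reduction
to paths (credited there to earlier work), averaging over candidate paths,
radial projection onto a sphere, and the observation that children are in
convex position. Averaging over paths that end at the two farthest children
appears in~\cite{Zb}. The edge exchange in \S\ref{sec-four} is the ``adoption''
of~\cite{FKKRY}. Inequality~(\ref{linear}) is, to our knowledge, folklore in
elementary geometry, and the facts about MST edges and about four unit vectors
are standard. Everything we use is proved below.

\section{Preliminaries}

Let $V$ be a set of $n\ge2$ points in $\R^d$, and let $T$ be any MST of $V$,
rooted at a leaf. The weight $w(G)$ of a graph $G$ is the total Euclidean length
of its edges. We construct spanning trees $T_K$ of maximum degree at most $K$
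such that
\begin{align}
 w(T_3) &\le \tfrac32\, w(T) &&\text{if } d=2, \label{res1}\\
 w(T_4) &\le \tfrac54\, w(T) &&\text{if } d=2, \label{res2}\\
 w(T_3) &\le \tfrac53\, w(T) &&\text{for every } d. \label{res3}
\end{align}
Running times assume that $T$ is given and that arithmetic operations and square
roots take unit time.

\begin{proposition}[\cite{KRY}]\label{reduction}
For each $v\in V$, let $P_v$ be a path whose vertices are $v$ and its children.
The union of these paths is a spanning tree of degree at most four. If every
$P_v$ starts at $v$, the degree is at most three.
\end{proposition}

\begin{proof}
The union has at most $n-1$ edges and connects every vertex to its parent, so it
is a spanning tree. A vertex lies only on its own path and on that of its
parent.
\end{proof}

Every edge of $T$ joins one vertex to one of its children, so it is enough to
compare each $P_v$ with the star it replaces. From now on, fix $v$ and
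\emph{take it as the origin}. Number its children $v_1,\dots,v_k$, and write
\[
 r_i=|v_i|,\qquad r_1\ge r_2\ge\dots\ge r_k,\qquad S=r_1+\dots+r_k .
\]
Thus $S$ is the weight of the star. We assume $k\ge1$, since otherwise there is
nothing to do.

The \emph{saving} of an edge $ab$ is $|a|+|b|-|a-b|$, which is nonnegative by
the triangle inequality. A path $P$ that starts at $v$, visits all the children
and ends at $z$ has weight
\begin{equation}\label{saving}
 w(P)=2S-|z|-(\text{total saving of the edges of }P).
\end{equation}
Indeed, $z$ lies on one edge of $P$ and every other child lies on two.

\section{Points in the plane}

We need one property of minimum spanning trees, which holds in every dimension.

\begin{proposition}[\cite{PV}]\label{mst}
If $a$ and $b$ are distinct neighbors of $v$ in $T$, then
$|a-b|\ge\max(|a|,|b|)$. Hence $\angle avb\ge60^\circ$, with equality only if
the triangle $avb$ is equilateral.
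\end{proposition}

\begin{proof}
Otherwise, exchanging the longer of $va$ and $vb$ for $ab$ would give a lighter
tree. So $\angle avb$ is a largest angle of the triangle.
\end{proof}

\begin{corollary}\label{convex}
If $d=2$ and $k\ge3$, the children of $v$ are the vertices of a convex $k$-gon.
\end{corollary}

\begin{proof}
For distinct children $a$ and $b$, expanding $|a-b|^2\ge|b|^2$ gives
$a\cdot b\le\frac12|a|^2<a\cdot a$. So $a$ is the only child that maximizes the
linear function $x\mapsto a\cdot x$, and it is a vertex of the convex hull.
\end{proof}

We call this polygon $Q$ and its perimeter $L$. Its vertices remain numbered by
distance from $v$, not in cyclic order.

\subsection{An upper bound on the perimeter of a convex polygon}

\begin{lemma}\label{polygon}
If the vertices $v_1,\dots,v_k$ of a convex polygon lie at distances
$r_1\ge\dots\ge r_k$ from the origin, then its perimeter satisfies
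\[
 L\le 2r_1+2r_2+\tfrac54r_3+\tfrac34(r_4+\dots+r_k).
\]
\end{lemma}

\begin{proof}
Walk once around the polygon. Let $e_i$ and $f_i$ be the unit directions in which
the walk enters and leaves $v_i$, and let $\theta_i\in(0,\pi)$ be the angle
between them. These exterior angles sum to $2\pi$. A side from $a$ to $b$ with
unit direction $e$ has length $e\cdot b-e\cdot a$. Summing over the sides,
\begin{equation}\label{linear}
 L=\sum_i (e_i-f_i)\cdot v_i\le\sum_i c_ir_i,
 \qquad\text{where } c_i=|e_i-f_i|=2\sin(\theta_i/2).
\end{equation}
Let $C_j=c_1+\dots+c_j$. Then $C_1\le2$. For $j\ge2$ we have
$C_j\le2j\sin(\pi/j)$, because the sine is concave and increasing on
$[0,\pi/2]$. Thus
\[
 C_2\le4,\qquad C_3\le3\sqrt3<\tfrac{21}4,\qquad C_4\le4\sqrt2<6,\qquad
 C_j<2\pi<\tfrac{27}4\quad(j\ge5).
\]
So $C_j$ is at most the $j$th partial sum $B_j$ of the sequence
$(b_i)=(2,2,\frac54,\frac34,\frac34,\dots)$. With $r_{k+1}=0$,
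\[
 \sum_i c_ir_i=\sum_j C_j(r_j-r_{j+1})\le\sum_j B_j(r_j-r_{j+1})=\sum_i b_ir_i .
 \qedhere
\]
\end{proof}

\subsection{Spanning trees of degree three}

\noindent{\bf High Level Description:}
Deleting a side of $Q$ leaves a path through the children, and we may join $v$
to either end. By~(\ref{saving}), the other end should be far from $v$. We try
three sides, chosen so that this end is $v_1$ or $v_2$, and keep the lightest
result.

\begin{lemma}\label{three}
If $d=2$, some path that starts at $v$ and visits all its children has weight at
most~$\frac32S$.
\end{lemma}

Proposition~\ref{reduction} now gives~(\ref{res1}). Since $T$ has degree at most
six by Proposition~\ref{mst}, each path is found in constant time. Hence:

\begin{theorem}
In the plane, a spanning tree of degree at most three and weight at most
$\frac32w(T)$ exists and can be found in $O(n)$ time.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{three}]
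If $k\le2$, the path ending at $v_1$ weighs at most $2S-r_1\le\frac32S$.

Let $k\ge3$. By Lemma~\ref{polygon}, the total saving of the sides of $Q$ is
\[
 2S-L\ge\tfrac34(r_3+\dots+r_k).
\]
Take the two sides at $v_1$, and a side at $v_2$ other than $v_1v_2$. Deleting
each of them in turn gives three paths from $v$, two ending at $v_1$ and one
ending at $v_2$. The deleted sides are distinct, so every side of $Q$ lies on at
least two of the paths. By~(\ref{saving}), the three weights sum to at most
\[
 6S-(2r_1+r_2)-2(2S-L)
 \le 6S-\tfrac32(r_1+r_2)-\tfrac32(r_3+\dots+r_k)=\tfrac92S .
\]
The lightest path therefore weighs at most $\frac32S$.
\end{proof}

\subsection{Spanning trees of degree four}\label{sec-four}

\noindent{\bf High Level Description:}
Now $v$ may be an interior vertex of its path. We keep two edges of the star and
exchange the others for sides of $Q$.

\begin{lemma}\label{four}
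If $d=2$, some path through $v$ and all its children has weight at
most~$\frac54S$.
\end{lemma}

As before, Proposition~\ref{reduction} turns this into~(\ref{res2}), with
constant work at each vertex.

\begin{theorem}
In the plane, a spanning tree of degree at most four and weight at most
$\frac54w(T)$ exists and can be found in $O(n)$ time.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{four}]
If $k\le2$, the star is already a path. If $k\ge5$, then $v$ is not the root, and
Proposition~\ref{mst} forces its parent and children to form a regular hexagon
centered at $v$. Visiting the children in order along the hexagon gives a path
of weight $S$.

Let $k$ be $3$ or $4$. The vertices $v_k$ and $v_1$ divide the boundary of $Q$
into two arcs. Direct both arcs toward $v_1$. To \emph{use} a side directed from
$a$ to $b$ is to replace the star edge $vb$ by $ab$, at a \emph{cost} of
$|a-b|-|b|$. Two sides point to $v_1$, none to $v_k$, and one to each other
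child. So the costs of all $k$ sides add up to
\[
 D=L-(2r_1+r_2+\dots+r_{k-1}).
\]

If $k=3$, using any one side turns the star into a path. Lemma~\ref{polygon}
gives $D\le r_2+\frac54r_3\le\frac34S$, so one of the three sides costs at most
$S/4$.

If $k=4$, using either pair of opposite sides turns the star into a path.
Lemma~\ref{polygon} gives $D\le r_2+\frac14r_3+\frac34r_4\le\frac12S$, so one of
the two pairs costs at most $S/4$.
\end{proof}

\section{Points in higher dimensions}

By~(\ref{saving}), the factor $5/3$ requires a gain of $r_i/3$ for each child
$v_i$. Ending the path at $v_1$ pays for the three farthest children. Each of
the others will be paid for by one edge, supplied by the next lemma.

\begin{lemma}\label{pair}
Among any four points of $\R^d$ at distance at least $r>0$ from the origin, some
two span an edge with saving at least $r/3$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_4$ be the unit vectors toward the points. Since
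$0\le|\sum_i u_i|^2=4+2\sum_{i<j}u_i\cdot u_j$, some pair has
$u_i\cdot u_j\ge-\frac13$, and so $|u_i-u_j|\le\sqrt{8/3}<\frac53$. Let $a$ and
$b$ be the corresponding points. Going from $a$ to $b$ by way of $ru_i$ and
$ru_j$ shows that
\[
 |a-b|\le(|a|-r)+\tfrac53r+(|b|-r)=|a|+|b|-\tfrac13r .\qedhere
\]
\end{proof}

\begin{lemma}\label{high}
In any dimension, some path that starts at $v$ and visits all its children has
weight at most~$\frac53S$.
\end{lemma}

\begin{proof}
If $k\le3$, any such path ending at $v_1$ weighs at most $2S-r_1\le\frac53S$.

Otherwise, begin with the three one-point paths $v_1$, $v_2$ and $v_3$. For
$i=4,\dots,k$, do the following.
\begin{enumerate}
\item Add $v_i$ as a fourth path.
\item Select one endpoint of each of the four paths, selecting $v_1$ only if it
      is alone on its path.
\item Join two of the selected points by an edge with saving at least $r_i/3$.
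\end{enumerate}
Step 3 is possible by Lemma~\ref{pair}, since all the selected points have norm
at least $r_i$. After each round there are again three disjoint paths, and $v_1$
is still an endpoint. Finally, concatenate $v$ and the three paths into one path
that ends at $v_1$. By~(\ref{saving}), its weight is at most
\[
 2S-r_1-\tfrac13(r_4+\dots+r_k)\le 2S-\tfrac13S=\tfrac53S .\qedhere
\]
\end{proof}

With Proposition~\ref{reduction}, this proves~(\ref{res3}).

\begin{theorem}
Every finite set of points in $\R^d$ has a spanning tree of degree at most three
and weight at most $\frac53w(T)$.
\end{theorem}

\noindent{\bf Remark.}
The construction takes $O(dn)$ time, which is linear in the size of the input
even when $d$ is not fixed. Each round takes $O(d)$ time, so only the sorting of
the children needs comment. By Proposition~\ref{mst}, the open balls of radius
$\frac12$ about the unit vectors $v_i/r_i$ are disjoint. They lie in a ball of
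radius $\frac32$, so $k\le3^d$, and sorting takes $O(k\log k)=O(dk)$ time.

\section{Conclusions}

The three bounds of~\cite{KRY} follow from two elementary facts: the exterior
angles of a convex polygon sum to $2\pi$, and four unit vectors cannot all be far
apart. We have not improved the constants, and the sharper bounds
of~\cite{Chan,HIK,JR,Zb} do not follow from the arguments given here.

It is conjectured (see~\cite{Zb}) that Lemma~\ref{high} holds with $3/2$ in place
of $5/3$. Two opposite children at equal distance show that no smaller factor is
possible. Our proof takes no credit for the two edges that link the last three
paths, nor for the freedom in selecting endpoints. Can a merging rule that
exploits both reach $3/2$?

\end{document}
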